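\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\bS{\mathbf{S}}
\def\HH{\mathrm{H}}
\def\M{\overline{M}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
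\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Brill--Noether divisors are Maroni divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a smooth curve of genus $g$ carries a linear series with
Brill--Noether number $-1$ if and only if a certain resolvent of any
non-special pencil of degree $g+1$ on it has unbalanced scrollar
invariants. This gives a determinantal equation for every
Brill--Noether divisor, and identifies the divisor with the locus where
a scroll has non-semistable $2^{nd}$ Hilbert point. Applied to pencils
of minimal degree in genus $10$, the same construction yields the
divisor of K3 sections.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about the birational geometry of $\M_g$ comes
from a few effective divisors. Foremost among them are the
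Brill--Noether divisors of \cite{HM,EH}. They consist of the curves
carrying a $g^r_d$ with
\[
\rho(g,r,d):=g-(r+1)(g-d+r)=-1 .
\]
Divisors become more useful once they have equations. For example,
Fedorchuk and Jensen \cite{FJ} use the equation of the locus of
canonical curves on a quadric of rank $3$ to prove semistability of
$2^{nd}$ Hilbert points.

For $r=1$, an equation of the Brill--Noether divisor is provided by
the theorems of Hirschowitz--Ramanan \cite{HR} and Voisin \cite{Vo}: a
smooth curve of odd genus has non-maximal gonality exactly when a
square Koszul matrix is singular. We know of no comparable description
of the divisors with $r\geq 2$, apart from those that are Serre dual to
pencils. In this paper we give one for all $r$. It uses scrollar
invariants in place of syzygies.

Let $f\colon C\ra\PP^1$ be a cover of degree $n$, and let $V_\mu$ be
the irreducible representation of $S_n$ attached to a partition $\mu$.
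If $f$ is simply branched, with Galois closure $h\colon X\ra \PP^1$, we
set
\[
\cP_\mu(f)=\Hom_{S_n}(V_\mu,h_*\cO_X).
\]
This \emph{resolvent bundle} has rank $\dim V_\mu$. The definition for
arbitrary $f$ is given in Section~\ref{S:main}. The splitting types of
these bundles were studied by Castryck, Vermeulen and Zhao \cite{CVZ}.
For $\mu=(2,1)$, the splitting type records the Maroni invariant of a
trigonal curve. We call a bundle on $\PP^1$ \emph{balanced} if all of
its summands have the same degree.

\begin{theorem}\label{T:main}
Let $a,b\geq 2$, and put $g=ab-1$, $r=a-1$ and $d=g+r-b$, so that
$\rho(g,r,d)=-1$. Let $\mu$ be the rectangle with $a$ rows of length
$b$. Let $C$ be any smooth curve of genus $g$, and let
$f\colon C\ra\PP^1$ be any cover of degree $g+1$ with
$\HH^1(C,f^*\cO(1))=0$. Then $C$ has no $g^r_d$ if and only if
$\cP_\mu(f)$ is balanced, in which case
\[
\cP_\mu(f)\simeq \cO(-d-1)^{\oplus \dim V_\mu}.
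\]
If the scheme $W^r_d(C)$ is finite, its length equals
$h^0(\PP^1,\cP_\mu(f)(d))$.
\end{theorem}

Every curve has a $g$-dimensional family of such covers, given by the
general line bundles of degree $g+1$. By the theorem, their resolvent
bundles become unbalanced simultaneously. There is no generality
assumption on $C$, and $W^r_d(C)$ may have any dimension.
Theorem~\ref{T:general} is a version for all $\rho<0$. In
Section~\ref{S:equations} we deduce that each Brill--Noether divisor is
cut out by a single determinant, and we compute the order of vanishing
of that determinant. We also show that the divisor is exactly the locus
where the scroll of $\cP_\mu(f)$ has non-semistable $2^{nd}$ Hilbert
point. This parallels the relation between semistability and the
Maroni invariant found in \cite{FJ}.

The proof rests on the observation that the resolvent bundles of all
pencils of degree $g+1$, taken together, have a Fourier--Mukai
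transform supported on $W^r_d(C)$. The closest earlier ideas known to
us are Polishchuk's computation of the transforms of line bundles on
symmetric products \cite{Po}, and Weissauer's use of $S_n$-isotypic
components for perverse sheaves on Jacobians \cite{We}. Special linear
series can also be detected by syzygies of secant varieties of
embeddings of large degree \cite{CKP}, but that criterion is not given
by a square matrix.

The construction makes sense for pencils of other degrees, and there it
sees more than Brill--Noether theory. Let $\cK\subset M_{10}$ be the
closure of the locus of curves lying on a K3 surface. It is a divisor,
and it was the first counterexample to the Slope Conjecture \cite{FP}.

\begin{theorem}\label{T:K3}
For a general cover $f\colon C\ra\PP^1$ of degree $6$ and genus $10$,
the bundle $\cP_{(3,3)}(f)$ is balanced. The divisor of covers for
which it is unbalanced pushes forward to the divisor $42\,\cK$ on
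$M_{10}$.
\end{theorem}

Here $42$ is the number of pencils of degree $6$ on a general curve of
genus $10$. We prove the first assertion in
Section~\ref{S:degenerations} and the second in Section~\ref{S:slope}.

Theorem~\ref{T:K3} is the first case of a series of virtual divisors
in genus $2n-2$. We have not been able to prove that the later members
of the series are divisors; see Remark~\ref{R:series}. In particular,
we obtain no new bound on the slope of $\M_g$. Nor do we decide the
Kodaira dimension in genus $17$ or $18$, the cases left open in
\cite{Fa}.

We work over $\CC$.

\section{Resolvent bundles and linear series}\label{S:main}

Let $C$ be a smooth complete curve of genus $g\geq 2$, and let
$\sigma\colon C^n\ra C_n$ be the quotient by $S_n$. This map is finite
and flat. Hence for each representation $V$ of $S_n$, the sheaf
\[
\cP_V:=\Hom_{S_n}(V,\sigma_*\cO_{C^n})
\]
is a vector bundle of rank $\dim V$ on $C_n$. We write $\cP_\mu$ when
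$V=V_\mu$, with the convention that $V_{(n)}$ is trivial.

The fibers of a cover $f\colon C\ra\PP^1$ of degree $n$ define a
morphism $\PP^1\ra C_n$. We let $\cP_V(f)$ be the pullback of $\cP_V$.
If $f$ is simply branched, then $\PP^1\times_{C_n}C^n$ is its Galois
closure, and we recover the definition in the introduction. The
construction works in families and commutes with base change.

\begin{lemma}\label{L:degree}
Let $N=\dim V$, and let $Nx$ be the trace of a transposition on $V$.
Then
\[
\deg \cP_V(f)=-\tfrac12N(1-x)(g+n-1).
\]
If $V=V_\mu$, where $\mu=(b^a)$ has $a$ rows of length $b$, then
$x=(b-a)/(n-1)$.
\end{lemma}

\begin{proof}
An invariant non-degenerate symmetric form on $V$ induces a symmetric
form on $\cP_V$. It is non-degenerate off the diagonal
$\Delta\subset C_n$. Near a general point of $\Delta$, the map $\sigma$
is obtained by extracting a square root $w$ of the equation of
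$\Delta$. There $\cP_V$ is spanned by $V^+$ and $wV^-$, where $V^\pm$
are the eigenspaces of a transposition. So the discriminant of the form
vanishes to order $\dim V^-=N(1-x)/2$ along $\Delta$, and
\begin{equation}\label{E:c1}
c_1(\cP_V)=-\tfrac14N(1-x)\Delta .
\end{equation}
By Riemann--Hurwitz, $\Delta$ has degree $2g+2n-2$ on the pencil.

A rectangle has a single removable box, whose content is $b-a$. Hence
the Jucys--Murphy element $\sum_{i<n}(i\,n)$ acts on $V_\mu$ as the
scalar $b-a$. Taking its trace gives the last assertion.
\end{proof}

The general form of our result is as follows. Recall that a non-special
line bundle $A$ of degree $n$ has $|A|\simeq\PP^{n-g}\subset C_n$.

\begin{theorem}\label{T:general}
Let $a=r+1$ and $b=g-d+r$ be positive, and suppose that $n:=ab>g$. Let
$\mu=(b^a)$, and let $A$ be any non-special line bundle of degree $n$
on $C$.
\begin{enumerate}
\item[(a)] If $W^r_d(C)=\emptyset$, then $\HH^i(|A|,\cP_\mu(d))=0$ for
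all $i$.
\item[(b)] If $W^r_d(C)\neq\emptyset$, then
$\HH^0(|A|,\cP_\mu(d))\neq0$.
\item[(c)] If $W^r_d(C)$ is finite, then its length is
$h^{n-g}(|A|,\cP_\mu(d))$.
\end{enumerate}
\end{theorem}

We need two lemmas. Let $K=[F_0\xrightarrow{\phi}F_1]$ be a complex of
vector bundles in degrees $0$ and $1$. Its \emph{Schur complex} is
\[
\bS_\mu K:=\Hom_{S_n}(V_\mu,K^{\otimes n}),
\]
where $S_n$ permutes the factors with the Koszul sign rule. It is a
complex of vector bundles in degrees $0,\dots,n$. Its formation
commutes with base change and preserves quasi-isomorphisms. Its terms
are
\begin{equation}\label{E:terms}
(\bS_\mu K)^j=\bigoplus_{\nu\subset\mu,\ |\nu|=n-j}
\bS_\nu F_0\otimes\bS_{(\mu/\nu)'}F_1 ,
\end{equation}
where the prime denotes the transposed diagram; see \cite{ABW}.

\begin{lemma}\label{L:schur}
Let $\mu=(b^a)$, and suppose that
$\operatorname{rk}F_0-\operatorname{rk}F_1=a-b$.
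\begin{enumerate}
\item[(a)] The complex $\bS_\mu K$ is exact wherever $\dim\ker\phi<a$.
\item[(b)] Near a point where $\dim\ker\phi=a$, the $n^{th}$ cohomology
sheaf of $\bS_\mu K$ is isomorphic to the structure sheaf of the
determinantal scheme $\{\dim\ker\phi\geq a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a given point we may split off an exact summand of $K$. We may
therefore assume that $\phi$ vanishes at the point.

In case (a), we then have $\operatorname{rk}F_0<a$ and
$\operatorname{rk}F_1<b$. If $\bS_\nu F_0\neq0$, then $\nu$ has fewer
than $a$ rows, so $\mu/\nu$ contains the entire last row of $\mu$. Thus
$(\mu/\nu)'$ has a column of length $b$, and $\bS_{(\mu/\nu)'}F_1=0$.
So every term in \eqref{E:terms} vanishes.

In case (b), the ranks are $a$ and $b$, and the determinantal scheme is
defined by the entries of $\phi$. By \eqref{E:terms}, the last
differential is a map
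\[
F_0\otimes F_1^\vee\otimes(\det F_1)^{a}\longrightarrow(\det F_1)^{a}.
\]
It is linear in $\phi$ and equivariant for $\GL(a)\times\GL(b)$. Hence
it is a universal constant times contraction with $\phi$. The constant
is non-zero, because by (a) the complex is exact for every non-zero
$b\times a$ matrix.
\end{proof}

For a line bundle $L$ on $C$, the stabilizers in $S_n$ act trivially on
the fibers of $L^{\boxtimes n}$. So $L^{\boxtimes n}$ descends to a line
bundle $L_{(n)}$ on $C_n$. This operation is multiplicative in $L$, and
$\cO(p)_{(n)}=\cO(p+C_{n-1})$. Hence
\begin{equation}\label{E:restriction}
L_{(n)}|_{|A|}\simeq\cO_{|A|}(\deg L).
\end{equation}

Fix $p_0\in C$ and $L_0\in\Pic^d(C)$. Using $np_0$ and $L_0$, identify
$\Pic^n(C)$ and $\Pic^d(C)$ with the Jacobian $J$. Let $\cQ$ be the
Poincar\'e bundle on $J\times J$ given by autoduality. Its pullback
under $(p,\alpha)\mapsto(\cO(p-p_0),\alpha)$ is the universal bundle
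$\cL_0$ of degree $0$ on $C\times J$, trivial along $p_0$. Set
$\cL=L_0\otimes\cL_0$, and let $K$ be its derived pushforward to
$\Pic^d(C)$. We represent $K$ by a two-term complex of vector bundles.
The determinantal scheme in Lemma~\ref{L:schur} is then $W^r_d(C)$
\cite[Chapter IV]{ACGH}.

By Mukai's theorem \cite{Mu1}, the integral functor
\[
\Phi\colon D^b(\Pic^n(C))\ra D^b(\Pic^d(C))
\]
with kernel $\cQ$ is an equivalence, and its inverse has kernel
$\cQ^{-1}[g]$. Let $u\colon C_n\ra\Pic^n(C)$ be the Abel--Jacobi map,
and put
\[
\cG:=Ru_*\big(\cP_\mu\otimes (L_0)_{(n)}\big).
\]

\begin{lemma}\label{L:FM}
We have $\Phi(\cG)\simeq\bS_\mu K$.
\end{lemma}

\begin{proof}
The bundle $\cQ$ is additive in each variable. So its pullback to
$C^n\times J$ under $u\sigma\times\mathrm{id}$ is $\cL_0^{\boxtimes n}$.
The $S_n$-linearization coming from this pullback and the permutation
linearization differ by a character. The character is trivial, since
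both actions are trivial over the small diagonal. Therefore
\[
\Hom_{S_n}\big(V_\mu,(\sigma\times\mathrm{id})_*\cL^{\boxtimes n}\big)
\simeq\cP_\mu\otimes(L_0)_{(n)}\otimes(u\times\mathrm{id})^*\cQ
\]
on $C_n\times\Pic^d(C)$. Push both sides forward to $\Pic^d(C)$. The
left side gives $\bS_\mu K$, by the K\"unneth formula. The right side
gives $\Phi(\cG)$, by flat base change and the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Over the open set of non-special line bundles, $u$ is a projective
bundle. By base change and \eqref{E:restriction}, the derived fiber of
$\cG$ at $A$ is $R\Gamma(|A|,\cP_\mu(d))$.

(a) If $W^r_d(C)$ is empty, then $\bS_\mu K$ is exact by
Lemma~\ref{L:schur}(a). Since $\Phi$ is an equivalence, $\cG=0$.

(b) Let $L\in W^r_d(C)$. Since $h^0(L)\geq a$, we have
\[
\HH^0(C_n,\cP_\mu\otimes L_{(n)})
=\Hom_{S_n}\big(V_\mu,\HH^0(C,L)^{\otimes n}\big)
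=\bS_\mu\HH^0(C,L)\neq0 .
\]
A non-zero section remains non-zero on the general fiber of $u$. By
\eqref{E:restriction}, this proves (b) for general $A$. Semicontinuity
gives it for every non-special $A$.

(c) Every $L\in W^r_d(C)$ has $h^0(L)=a$, since otherwise $W^r_d(C)$
would contain $L(p-q)$ for all $p,q\in C$. By Lemma~\ref{L:schur}, the
cohomology sheaves of $\bS_\mu K$ have finite length, and the $n^{th}$
one is $\cO_{W^r_d(C)}$. The functor $\Phi^{-1}$ sends a sheaf of
length $\ell$ to a vector bundle of rank $\ell$ placed in degree $-g$.
Hence all cohomology sheaves of $\cG$ are vector bundles, and the rank
of the one in degree $n-g$ is the length of $W^r_d(C)$. It remains to
take the derived fiber at $A$.
\end{proof}

\begin{corollary}
Theorem~\ref{T:main} is true.
\end{corollary}

\begin{proof}
The bundle $A=f^*\cO(1)$ is non-special of degree $g+1$, so $|A|$ is
the pencil of fibers of $f$. By Lemma~\ref{L:degree}, the slope of
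$\cP_\mu(f)$ is $-(g+a-b)=-d-1$. Thus $\cP_\mu(f)(d)$ has $h^0=h^1$,
and these numbers vanish if and only if the bundle is balanced. Now
apply Theorem~\ref{T:general}.
\end{proof}

\begin{example}
Take $a=b=2$. Then $f$ is a tetragonal cover of genus $3$. If it is
simply branched, its cubic resolvent is a trigonal curve $C'$ of genus
$4$, as in Recillas' construction \cite{Re}. The direct image of
$\cO_{C'}$ is $\cO\oplus\cP_{(2,2)}(f)$. Theorem~\ref{T:main} says that
$C$ is hyperelliptic if and only if the canonical model of $C'$ lies on
a quadric of rank $3$.
\end{example}

\section{Equations and Hilbert points}\label{S:equations}

We keep the notation of Theorem~\ref{T:main} and put $N=\dim V_\mu$.
Let $\cC\ra B$ be a family of smooth curves of genus $g$. \'Etale
locally on $B$, there is a cover $f\colon\cC\ra\PP^1\times B$ whose
fibers are non-special of degree $g+1$. Let
$\pi\colon\PP^1\times B\ra B$ be the projection. For $k\gg0$,
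restriction to the divisor $k\cdot\infty$ gives a map
\begin{equation}\label{E:matrix}
\pi_*\big(\cP_\mu(f)(d+k)\big)\longrightarrow
\pi_*\big(\cP_\mu(f)(d+k)|_{k\cdot\infty}\big)
\end{equation}
between vector bundles of rank $kN$. This two-term complex represents
$R\pi_*\cP_\mu(f)(d)$.

\begin{prop}\label{P:equation}
The determinant of \eqref{E:matrix} vanishes exactly at the curves
that carry a $g^r_d$. Suppose that $B=\Spec\CC[[t]]$, that the generic
fiber has no $g^r_d$, and that the special fiber has finitely many.
Then the order of vanishing of the determinant is the length of the
relative Brill--Noether scheme $\cW=W^r_d(\cC/B)$.
\end{prop}

\begin{proof}
The first assertion restates Theorem~\ref{T:main}.

For the second, note that $\cC\ra B$ has a section and that Mukai's
equivalence holds for abelian schemes \cite{Mu2}. So Lemma~\ref{L:FM}
holds over $B$, with the same proof. The scheme $\Pic^d(\cC/B)$ is
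regular of dimension $g+1=n$. On it, $\bS_\mu K$ is a complex of vector
bundles in degrees $0,\dots,n$ whose cohomology has finite length. By
the acyclicity lemma, it is exact in degrees less than $n$.
Lemma~\ref{L:schur}(b) now gives $\bS_\mu K\simeq\cO_\cW[-n]$.

Apply $\Phi^{-1}$ and restrict to the section of $\Pic^n(\cC/B)$
defined by $f^*\cO(1)$. Line bundles on the finite scheme $\cW$ are
trivial, so we obtain
\[
R\pi_*\cP_\mu(f)(d)\simeq\HH^0(\cW,\cO_\cW)[-1].
\]
Thus the cokernel of \eqref{E:matrix} has the same length as $\cW$.
\end{proof}

In particular, the locus of curves with a $g^r_d$ has no component of
codimension greater than one. This recovers the case $\rho=-1$ of a
theorem of Steffen \cite{St}.

Now suppose that $f\colon C\ra\PP^1$ is as in Theorem~\ref{T:main} and
is simply branched. Its Galois closure is connected, so $\cP_\mu(f)$
has no sections. Hence $E=\cP_\mu(f)^\vee$ is ample. The sections of
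$E$ embed its projectivization as a rational normal scroll $S_\mu(f)$
of dimension $N\geq2$. The $2^{nd}$ Hilbert point of this scroll is the
quotient $\Sym^2\HH^0(E)\ra\HH^0(\Sym^2E)$.

\begin{corollary}\label{C:hilbert}
The scroll $S_\mu(f)$ has semistable $2^{nd}$ Hilbert point if and only
if $C$ has no $g^r_d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main}, we must show that the Hilbert point is
semistable exactly when $E$ is balanced. We follow the argument given
for surface scrolls in \cite{FJ}. A balanced scroll is the homogeneous
space $\PP^1\times\PP^{N-1}$ embedded by a complete linear system. Its
Hilbert points are semistable by \cite[Corollary 5.3]{Ke}.

Suppose that $E=\bigoplus\cO(h_i-1)$, with the $h_i$ not all equal.
Choose integers $w_i$ with $\sum w_ih_i=0$ and $\sum w_i\neq0$. Scaling
the $i^{th}$ summand with weight $w_i$ defines a one-parameter subgroup
of $\SL(\HH^0(E))$ that fixes the Hilbert point. Its weight on
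$\det\HH^0(\Sym^2E)$ is
\[
\sum_{i\leq j}(w_i+w_j)(h_i+h_j-1)=(\deg E-1)\sum_iw_i\neq0 .
\]
So either this subgroup or its inverse is destabilizing.
\end{proof}

\section{Degenerations to three rational covers}\label{S:degenerations}

We turn to covers of degree $6$ and genus $10$. These pencils are
special, so Theorem~\ref{T:general} does not apply to them. Put
$V=V_{(3,3)}$ and $V'=V_{(2,2,2)}\simeq V^\vee\otimes\mathrm{sgn}$.
Both have dimension $5$. By Lemma~\ref{L:degree}, the bundle $\cP_V(f)$
has slope $-6$. The first assertion of Theorem~\ref{T:K3} therefore
follows from the next result and the irreducibility of the Hurwitz
space.

\begin{prop}\label{P:balanced}
There is a simply branched cover $f$ of degree $6$ and genus $10$ with
$\HH^0(\PP^1,\cP_V(f)(5))=0$.
\end{prop}

We use the following analytic description. Suppose that $f$ is simply
branched and is unbranched over $t=\infty$. The monodromy action on $V$
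defines a flat unitary bundle off the branch points. Local sections of
$\cP_V(f)$ are the holomorphic sections of this flat bundle that are
bounded near the branch points. Global sections of $\cP_V(f)(e)$ are
the sections over $\CC$ of growth $O(|t|^e)$. Once the sheets over
$\infty$ are labeled, such a section has a \emph{leading coefficient}
in $V$, namely its coefficient of $t^e$.

By Schur--Weyl duality, $V$ is the space of $\SL(2)$-invariants in
$(\CC^2)^{\otimes6}$, and $V'$ is the space of $\SL(3)$-invariants in
$(\CC^3)^{\otimes6}$. Projecting decomposable tensors gives equivariant
multilinear maps
\[
\psi\colon(\CC^2)^6\ra V,\qquad \varphi\colon(\CC^3)^6\ra V'.
\]
For $z\in\CC^6$, we write $\psi(z)$ for the value of $\psi$ on the
vectors $(1,z_j)$, and $\varphi(z)$ for the value of $\varphi$ on the
vectors $(1,z_j,z_j^2)$. Both are non-zero when the $z_j$ are distinct.

We need two classical facts; see \cite{DO}. First, in suitable
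coordinates $V=\{x\in\CC^6:\sum x_k=0\}$, the points $[\psi(z)]$ are
dense in the Segre cubic $\sum x_k^3=0$. Second, the projective dual of
this cubic is a hypersurface, the Igusa quartic.

\begin{lemma}\label{L:tail}
Let $R(s)=\sum_{j=1}^6c_j/(s-z_j)$ be general, and label its sheets
over $\infty$ by the poles $z_j$.
\begin{enumerate}
\item[(a)] Viewed in $V^\vee$, the vector $\varphi(z)$ is the tangent
hyperplane to the Segre cubic at $\psi(z)$.
\item[(b)] Let $y\in V^\vee$ and $k$ satisfy one of the following:
\[
k=1;\qquad k=2\text{ and }\langle y,\psi(z)\rangle=0;\qquad
k=3\text{ and }y=\varphi(z).
\]
Then $\cP_V(R)^\vee$ has a section over $\CC$ that equals
$t^{-k}(y+O(1/t))$ near $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1(t),\dots,s_6(t)$ be the solutions of $R(s)=t$. Let $w(s)$ be a
$\CC^3$-valued polynomial of degree at most $e$. Since $R(\infty)=0$,
the expression
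\[
t^e\varphi\big(w(s_1(t)),\dots,w(s_6(t))\big)
\]
is a section of $\cP_{V'}(R)(e)$. Its leading coefficient is
$\varphi(w(z_1),\dots,w(z_6))$. Let $U'_e\subset V'$ be the span of
these leading coefficients. Define $U_e\subset V$ in the same way,
using $\psi$.

The cover $R$ has $10$ branch points. Let $q(t)$ be the monic
polynomial with these roots. Pairing local sections of $\cP_V(R)$ and
$\cP_{V'}(R)$ gives a bounded function with sign monodromy, and such a
function is divisible by $\sqrt q$. So division by $\sqrt q$ turns
sections of $\cP_{V'}(R)$ into sections of $\cP_V(R)^\vee$. This shows
that the conclusion of (b) holds for all $y\in U'_{5-k}$. It also shows
that
\begin{equation}\label{E:orthogonal}
\langle U'_{e'},U_e\rangle=0\quad\text{if }e+e'<5,
\end{equation}
because an entire function that tends to $0$ at infinity is zero.

Clearly $\psi(z)\in U_1$ and $\varphi(z)\in U'_2\subset U_3'$. Take
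$w(s)=(s-c)(1,s,s^2)+\epsilon v$, with $c\in\CC$ and $v\in\CC^3$, and
differentiate at $\epsilon=0$. We find that
\[
\sum_j\frac{\varphi_j(v)}{z_j-c}\in U'_3,
\]
where $\varphi_j(v)$ is obtained from $\varphi(z)$ by replacing the
$j^{th}$ argument with $v$. Letting $c$ vary shows that each
$\varphi_j(v)$ lies in $U'_3$. Hence $U'_3$ contains $\varphi(z)$ and
all its first derivatives in $z$. Likewise, $U_2$ contains $\psi(z)$
and all its first derivatives.

Now (a) follows from $\langle U'_2,U_2\rangle=0$. Since the dual
variety is a hypersurface, $\varphi(z)$ and its derivatives span a
space of dimension $4$. Together with \eqref{E:orthogonal}, this gives
$U'_3=\psi(z)^\perp$.

Finally, six vectors in $\CC^3$ are the values of a quartic polynomial
at $z_1,\dots,z_6$ if and only if they satisfy one fixed linear
relation, all of whose coefficients are non-zero. Six general vectors
satisfy this relation after rescaling. Hence $U'_4=V'$, which completes
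the proof of (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:balanced}]
Choose three general rational functions $R_1,R_2,R_3$ as in
Lemma~\ref{L:tail}, and let $\psi_i$ and $\varphi_i$ be the associated
vectors. Choose disjoint closed discs $\Delta_i\subset\CC$ with centers
$t_i$. For small $\epsilon$, the branch points of $t_i+\epsilon R_i$
are close to $t_i$. Near $\partial\Delta_i$ this cover is trivial, with
labeled sheets. Glue its restrictions to the $\Delta_i$ to the trivial
cover of the complement of the discs. The result is a connected simply
branched cover $f_\epsilon$ of degree $6$. It has $30$ branch points,
and so has genus $10$.

Suppose that $\cP_V(f_\epsilon)(5)$ has a non-zero section $v_\epsilon$
for a sequence $\epsilon\ra0$. Normalize $v_\epsilon$ so that its norm
has maximum $1$ on a fixed circle $|t|=M$ enclosing the discs. The norm
is subharmonic, so $|v_\epsilon|\leq1$ inside the circle. The same
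argument applied to $v_\epsilon/t^5$ gives $|v_\epsilon|\leq|t/M|^5$
outside it. Hence a subsequence converges, locally uniformly away from
the $t_i$, to a non-zero $V$-valued polynomial $v$ of degree at most
$5$.

Let $\eta=t^{-k}(y+O(1/t))$ be one of the sections that
Lemma~\ref{L:tail}(b) provides for $R_i$. The function
\[
\big\langle\epsilon^{-k}\eta\big((t-t_i)/\epsilon\big),\,
v_\epsilon(t)\big\rangle
\]
is holomorphic on $\Delta_i$. On $\partial\Delta_i$ it converges
uniformly to $\langle y,v(t)\rangle/(t-t_i)^k$. Therefore
$\langle y,v(t)\rangle$ vanishes to order at least $k$ at $t_i$.

The case $k=1$ shows that $v=w\cdot\prod_i(t-t_i)$, with $\deg w\leq2$.
The case $k=2$ shows that $w(t_i)\in\CC\psi_i$. Thus
\[
w=\sum_{j}\gamma_j\psi_j\prod_{l\neq j}(t-t_l)
\]
for some scalars $\gamma_j$. The case $k=3$ gives the three linear
equations $\langle\varphi_i,w'(t_i)\rangle=0$ in the $\gamma_j$. Put
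$m_{ij}=\langle\varphi_i,\psi_j\rangle$, so that $m_{ii}=0$. The
determinant of the system is
\[
(t_1-t_2)(t_2-t_3)(t_3-t_1)\,(m_{13}m_{21}m_{32}-m_{12}m_{23}m_{31}).
\]
By Lemma~\ref{L:tail}(a), after rescaling the $\varphi_i$ we have
$m_{ij}=\sum_k\psi_{i,k}^2\psi_{j,k}$ in the coordinates above. At the
three points
\[
(1,-1,0,0,0,0),\qquad(0,1,-1,0,0,0),\qquad(-1,0,1,0,0,0)
\]
of the Segre cubic, the last factor equals $-2$. The cubic is
irreducible, so the determinant is non-zero for our general choice of
the $R_i$. It follows that $v=0$, a contradiction.
\end{proof}

\section{A slope formula apr\`es Bogomolov}\label{S:slope}

We now compute the class of the divisor of unbalanced resolvents. As
for the Maroni and syzygy divisors of \cite{SF,DP}, it is given by a
Bogomolov discriminant.

Let $B$ be a smooth complete curve and $\pi\colon P\ra B$ a
$\PP^1$-bundle. Let $f\colon\cC\ra P$ be a finite map of degree
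$n\geq4$ from a smooth surface. We assume that the general fiber over
$B$ is a connected simply branched cover of genus $g$, with
$\beta=2g+2n-2$ branch points. We also assume that in each remaining
fiber exactly two branch points collide, and that the family is versal
for the collision. If $Z\subset P$ is the branch curve, there are three
possibilities.
\begin{enumerate}
\item[(i)] The fiber of $\cC$ has a node, and $Z$ is simply tangent to
the fiber of $\pi$.
\item[(ii)] There is a triple ramification point, and $Z$ has an
ordinary cusp.
\item[(iii)] Two ramification points have the same image, and $Z$ has
an ordinary node.
\end{enumerate}
Let $\delta$, $T$ and $D$ be the numbers of fibers of these three
types. Let $\lambda$ be the degree of the Hodge bundle, and put
$\xi=Z^2/\beta$.

The Galois closure $Y\ra P$ is smooth. The stabilizers are $S_2$ over
the smooth points of $Z$, $S_3$ over the cusps, and $S_2\times S_2$
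over the nodes, and they act as reflection groups. The isotypic
components of the direct image of $\cO_Y$ are vector bundles $\cP_V$ on
$P$. They restrict to the resolvent bundles on the smooth fibers.

Suppose that $\cP_V$ has rank $N$ and is balanced on the general fiber.
Twist it so that it has slope $-1$ on the fibers. The determinant of
cohomology then defines an effective divisor $\Theta_V$ on $B$, as in
\eqref{E:matrix}. It is supported on the unbalanced fibers. By
Grothendieck--Riemann--Roch,
\begin{equation}\label{E:bogomolov}
\deg\Theta_V=\frac{c_1(\cP_V)^2}{2N}-\ch_2(\cP_V).
\end{equation}

\begin{prop}\label{P:class}
For $V=V_\mu$ with $\mu=(b^a)$ and $a,b\geq2$, the right side of
\eqref{E:bogomolov} equals
\[
\frac{N(a^2-1)(b^2-1)}{48(n-1)(n-2)(n-3)}
\left[4(5n+12)\lambda-4n\delta+\Big(n+6-\frac{6g}{n-1}\Big)\xi\right].
\]
\end{prop}

\begin{proof}
Let $V$ be arbitrary for the moment. Let $Nx$, $Ny$ and $Nz$ be the
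traces on $V$ of a transposition, a $3$-cycle and a product of two
disjoint transpositions. As in \eqref{E:c1}, we have
$c_1(\cP_V)=-N(1-x)Z/4$.

We compute $\chi(P,\cP_V)$ by the holomorphic Lefschetz formula on $Y$.
Only the identity and the three conjugacy classes just named have fixed
points. Over each cusp there are $n!/6$ points. Each is fixed by two
$3$-cycles, with local term $1/3$. Over each node there are $n!/4$
points. Each is fixed by one double transposition, with local term
$1/4$. Combining this with Riemann--Roch on $P$, we get
\[
\frac{\ch_2(\cP_V)}{N}=\alpha_0+\alpha_1x+\frac{T}{9}y+\frac{D}{16}z ,
\]
where $\alpha_0$ and $\alpha_1$ do not depend on $V$. The left side is
$0$ for the trivial representation and $Z^2/8$ for the sign
representation. This determines $\alpha_0$ and $\alpha_1$. We find that
the right side of \eqref{E:bogomolov} is
\begin{equation}\label{E:general}
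N\left(-\frac{1-x^2}{32}\,\beta\xi+\frac{1-y}{9}\,T
+\frac{1-z}{16}\,D\right).
\end{equation}

Now let $V=V_\mu$. The element $\jmath=\sum_{i<n}(i\,n)$ acts as the
scalar $(n-1)x=b-a$. Taking the traces of $\jmath^2$ and of
$\jmath\cdot(1\,2)$ gives
\[
(n-1)x^2=1+(n-2)y=2y+(n-3)z .
\]
Consequently $1-x^2=(a^2-1)(b^2-1)/(n-1)^2$, and
\[
1-y=\frac{n-1}{n-2}(1-x^2),\qquad
1-z=\frac{(n-1)(n-4)}{(n-2)(n-3)}(1-x^2).
\]

It remains to express $T$ and $D$ in terms of $\lambda$, $\delta$ and
$\xi$. On $P$ we have $\omega_\pi^2=0$ and $\omega_\pi\cdot Z=-\xi$.
The degree of the discriminant of $Z\ra B$ is
\[
\delta+3T+2D=Z\cdot(Z+\omega_\pi)=(\beta-1)\xi .
\]
Let $\Gamma\subset\cC$ be the ramification curve, so that
$\omega_{\cC/B}=f^*\omega_\pi+\Gamma$. Mumford's formula gives
$12\lambda-\delta=\Gamma^2-2\xi$. The curve $\Gamma$ is smooth, and
$\Gamma\ra B$ has $\delta+T$ simple ramification points. So adjunction
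gives $\delta+T=2\Gamma^2-\xi$. It follows that
\[
T=3(8\lambda-\delta+\xi).
\]
Substituting these relations into \eqref{E:general} proves the formula.
\end{proof}

\subsection{K3 sections}
For $n=6$, $g=10$ and $\mu=(3,3)$, the coefficient of $\xi$ vanishes.
Proposition~\ref{P:class} then reads
\begin{equation}\label{E:seven}
\deg\Theta_V=7\lambda-\delta .
\end{equation}
We use two facts from \cite{FP}. The closure
$\overline{\cK}\subset\M_{10}$ is an irreducible divisor whose class is
$7\lambda-\delta_0$ modulo $\delta_1,\dots,\delta_5$. It is swept out
by Lefschetz pencils $\Lambda$ with $\Lambda\cdot\lambda=11$,
$\Lambda\cdot\delta_0=78$, and $\Lambda\cdot\delta_i=0$ for $i>0$.

\begin{proof}[Proof of Theorem~\ref{T:K3}]
Only the second assertion remains. Start with the locus in $\M_{10}$ of
automorphism-free curves that are smooth, or irreducible with one node.
Remove from it the closures of the following loci:
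\begin{itemize}
\item the curves whose normalization has a $g^1_5$;
\item the curves with infinitely many pencils of degree $6$;
\item the curves with a map of degree $6$ to $\PP^1$ whose branch
divisor is supported at no more than $28$ points.
\end{itemize}
Call the result $M^\circ$. Each removed locus has codimension at least
two. Indeed, the Hurwitz spaces of degrees $5$ and $6$ in genus $10$
have dimensions $25$ and $27=\dim M_{10}$, and a general curve of genus
$9$ has no $g^1_5$.

Over $M^\circ$, every limit of pencils of degree $6$ is locally free
and base point free. So the space $\cH$ of covers of degree $6$ with
source in $M^\circ$ is finite of degree $42$ over $M^\circ$. It is
smooth and irreducible, and its points that are not simply branched
form the divisors of types (i)--(iii). By Proposition~\ref{P:balanced},
the determinant of cohomology of $\cP_V(5)$ defines an effective
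divisor on $\cH$. Let $\mathcal D\subset\M_{10}$ be the closure of its
pushforward.

The Torelli map extends to morphisms from $\M_{10}$ to the Satake
compactification and to the second Voronoi compactification \cite{Na}.
Both morphisms send the complement of $M^\circ$ to a subset of
codimension at least two in the image. The second does not contract
$\Delta_0$. Pulling back general hyperplane sections gives two complete
curves in $M^\circ$. The first has $\lambda>0$ and $\delta_0=0$, and
the second has $\delta_0>0$. By Bertini's theorem, their preimages in
$\cH$ are smooth and transverse to the divisors (i)--(iii). Applying
\eqref{E:seven} to these preimages, we find that
\[
\mathcal D\equiv42(7\lambda-\delta_0)\pmod{\delta_1,\dots,\delta_5}.
\]

Write $\mathcal D=m\overline{\cK}+\mathcal D'$, where $\mathcal D'$ is
effective and does not contain $\overline{\cK}$. Intersecting with a
general $\Lambda$ gives $-42=-m+\Lambda\cdot\mathcal D'$, so $m\geq42$.
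The coefficient of $\lambda$ in $\mathcal D'$ is therefore
$7(42-m)\leq0$. On the other hand, an effective divisor that meets
$M_{10}$ has positive degree on the first of our two curves, and so has
positive coefficient of $\lambda$. Hence $\mathcal D'$ is supported on
the boundary, and $m=42$.
\end{proof}

\begin{remark}\label{R:series}
Let $g=2n-2$ and $n=ab$, where $a,b\geq2$ are not both even. By
Lemma~\ref{L:degree}, the bundle $\cP_{(b^a)}(f)$ of a pencil of degree
$n$ has integral slope. The Gieseker--Petri divisor on the Hurwitz
space has class $\xi/2-\lambda$, and its image in $\M_g$ is computed in
\cite{EH}. Inserting that class into Proposition~\ref{P:class} gives a
virtual divisor on $\M_g$ in which the ratio of the coefficients of
$\lambda$ and $-\delta_0$ is
\[
6+\frac5n+\frac6{n^2}<6+\frac{12}{g+1}.
\]
For $n>6$ this is only a formal computation. We do not know whether
the general resolvent bundle is balanced, and we do not claim that
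these classes are effective.
\end{remark}

\end{document}
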